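\documentclass{amsart}
\usepackage{amssymb}
\usepackage{slashed}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\D}{\slashed{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\SWF}{\mathrm{SWF}}
\newcommand{\LE}{\mathcal{LE}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pin}{Pin}

\title[PSC and cobordisms to spherical space forms]
{Positive scalar curvature and homology cobordisms to sums of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Konno and Taniguchi: if a spin rational
homology $S^1\times S^3$ has a metric of positive scalar curvature, then the
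Seiberg--Witten Floer stable homotopy type of a rational homology sphere
cross-section is locally equivalent to a sphere, whose dimension is given by the
Mrowka--Ruberman--Saveliev invariant. The main step is to show that the
cross-section is spin rational homology cobordant to a connected sum of spherical
space forms. As a result, the proof needs neither the Seiberg--Witten equations on
a periodic end nor a gluing theorem for monopoles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Floer homotopy types and local equivalence}

To a spin rational homology $3$-sphere $(Y,\frakt)$, Manolescu \cite{Ma03,Ma16}
assigns a $\Pin(2)$-equivariant stable homotopy type $\SWF(Y,\frakt)$. It is
recorded as a triple $(Z,m,n)$, which stands for a pointed $\Pin(2)$-space $Z$
formally desuspended by $m\in\Z$ copies of the sign representation and $n\in\Q$
copies of the quaternions. Following Stoffregen \cite{Sto20}, two triples are
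{\it locally equivalent} if there are stable $\Pin(2)$-maps in both directions
that are equivalences on the $S^1$-fixed sets. The classes form a group $\LE$, and
$[\SWF(Y,\frakt)]\in\LE$ determines the Fr{\o}yshov-type invariants
$\alpha,\beta,\gamma,\delta,\overline{\delta},\underline{\delta},\kappa$.

Let $(X,\fraks)$ be a closed spin $4$-manifold with the rational homology of
$S^1\times S^3$, and fix a generator of $H_3(X;\Z)\cong\Z$. We call $(Y,\frakt)$ a
{\it cross-section} if $Y\subset X$ represents this generator and
$\frakt\cong\fraks|_Y$. This paper concerns the local equivalence class of a
cross-section when $X$ has a metric of positive scalar curvature (PSC).

\subsection{Main theorem}

Our aim is a short proof of the following result, in which $\lambda_{SW}$ is the
invariant of Mrowka--Ruberman--Saveliev \cite{MRS11,LRS18}.

\begin{theo}[{Konno--Taniguchi \cite[Theorem 1.1]{KT21}}]\label{main}
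Let a spin rational homology $3$-sphere $(Y,\frakt)$ be a cross-section of a spin
rational homology $S^1\times S^3$, $(X,\fraks)$. If $X$ carries a PSC metric, then
\[
[\SWF(Y,\frakt)]=\left[\left(S^0,0,-\frac{\lambda_{SW}(X,\fraks)}{2}\right)\right]
\in\LE .
\]
Thus every invariant that factors through $\LE$ takes the same value on
$(Y,\frakt)$ as on this sphere.
\end{theo}

We deduce it from a statement that involves no Floer theory. Here $n$ is
Manolescu's correction term, recalled in \eqref{eq:n}.

\begin{theo}\label{cob}
Under the hypotheses of Theorem~\ref{main}, there is a connected sum $Y'$ of
spherical space forms, with a spin structure $\frakt'$ and a PSC metric $h'$, such
that
\begin{itemize}
\item[(i)] $(Y,\frakt)$ is spin rational homology cobordant to $(Y',\frakt')$, and
\item[(ii)] $n(Y',\frakt',h')=-\lambda_{SW}(X,\fraks)$.
\end{itemize}
\end{theo}

Part (i) constrains every spin rational homology cobordism invariant of
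$(Y,\frakt)$, whether or not it factors through $\LE$.

\subsection{Obstructions to PSC metrics and earlier proofs}

Theorem~\ref{main} forces the seven invariants listed above to equal
$\lambda_{SW}(X,\fraks)$ \cite[Corollary 1.3]{KT21}. The equality
$\delta(Y,\frakt)=\lambda_{SW}(X,\fraks)$ is the earlier obstruction of J.~Lin
\cite{Lin19} and Lin--Ruberman--Saveliev \cite[Theorem B]{LRS18}. We do not use
that equality, so it too receives a new proof.

The only previous proof of Theorem~\ref{main} that we know of is the original one.
It constructs relative Bauer--Furuta invariants of the two halves of the infinite
cyclic cover of $X$. This takes weighted Fredholm theory for the
Atiyah--Hitchin--Singer complex, a global slice theorem, a priori bounds and
finite-dimensional approximation on a periodic end, followed by a duality
argument. None of these steps occurs below.

The idea of using a Schoen--Yau minimal hypersurface instead is not new. J.~Lin
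proposed it in \cite[Remark 1]{Lin19}, and he credits Ruberman with such a proof
of his obstruction modulo $2$. It was carried out for $\delta$ in
\cite[Section 4]{LRS18}, where the hypersurface is compared with $Y$ in the cyclic
cover and the splitting theorem for $\lambda_{SW}$ is applied. The hypersurface
may have $b_1>0$, and Konno and Taniguchi expected that a proof of their theorem
along these lines would use gluing theorems for relative Bauer--Furuta invariants
\cite[Remark 1.2]{KT21}. Our observation is that $3$-handles remove $b_1$ before
any Floer theory is applied, and that they affect neither the vanishing of the
intersection form nor the Dirac index.

The geometric steps also have precedents. Kazaras--Ruberman--Saveliev \cite{KRS19}
study end-periodic Dirac indices by cutting along minimal hypersurfaces, using a
conformal deformation where we use a boundary condition. Uniqueness of PSC metrics
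on $3$-manifolds up to deformation is used to build PSC $4$-manifolds by Kazaras
\cite{Ka19} and Bamler--Li--Mantoulidis \cite{BLM22}.

\subsection{Outline of the proof of the main theorem}

A minimal hypersurface $N\subset X$ admitting a PSC metric lifts to the infinite
cyclic cover, where it cobounds with $Y$ a compact manifold $V$ with zero
intersection form. Attaching $3$-handles to $N$ gives a PSC cobordism $U$ from $N$
to a rational homology sphere $Y'$. The intersection form of $V\cup_N U$ is both
zero and nondegenerate, so $b_2(V\cup_N U)=0$, and (i) follows.

The two sides of (ii) are computed from Dirac indices on two manifolds that agree
up to $N$. One continues with the periodic end and the other with $U$. Both
continuations have PSC and minimal boundary, so neither contributes to the index.

\subsection{Outline of this paper}

Section~\ref{sec:pre} states the results that we quote. The deepest are the
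theorems of Perelman and Marques on PSC $3$-manifolds, which \cite{KT21} does not
need; Remark~\ref{rem:ricci} explains their role. Section~\ref{sec:cob} constructs
the cobordism, Section~\ref{sec:ind} computes the index, and
Section~\ref{sec:proof} combines the two.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Manifolds are smooth and oriented, and homology has rational coefficients unless
others are shown. A cobordism from $Y_0$ to $Y_1$ has boundary $-Y_0\sqcup Y_1$. A
metric is {\it collared} if it is a product near the boundary. We count $S^3$ as a
spherical space form.

Let $(X,\fraks)$ and $(Y,\frakt)$ be as in Theorem~\ref{main}, and let $g$ be a
PSC metric on $X$. Cutting $X$ along $Y$ gives a cobordism $W$ from $Y$ to itself.
The infinite cyclic cover $\wt X$ is a chain of copies $W_i$ of $W$, $i\in\Z$. Fix
a compact spin $4$-manifold $M$ with spin boundary $(Y,\frakt)$, and set
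\[
\wt X_+=W_0\cup_Y W_1\cup_Y\cdots,\qquad M_\infty=M\cup_Y\wt X_+ .
\]
We lift $\fraks$ and $g$ to $\wt X_+$ and extend the metric arbitrarily over $M$,
still writing $g$ for it.

\subsection{Fredholm theory for Dirac operators}\label{sub:fred}

Let $Z$ be a complete Riemannian spin $4$-manifold with compact, possibly empty,
boundary. The metric need not be collared. Let $s$ be its scalar curvature, $H$ the
mean curvature of $\partial Z$, and $\D$ the Dirac operator of $\partial Z$.
Identify $S^+|_{\partial Z}$ and, through Clifford multiplication by the outward
normal, $S^-|_{\partial Z}$ with the spinor bundle of $\partial Z$. For a
compactly supported smooth section $\phi$ of $S^\pm$, the Lichnerowicz formula
integrates to
\begin{equation}\label{eq:lich}
\int_Z|D^\pm\phi|^2=\int_Z\Big(|\nabla\phi|^2+\frac s4|\phi|^2\Big)
+\int_{\partial Z}\Big(\langle\pm\D\phi,\phi\rangle+\frac H2|\phi|^2\Big);
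\end{equation}
see \cite{HMZ01} or \cite[Section 4.5]{KM07}. The {\it Atiyah--Patodi--Singer
(APS) condition} for $D^\pm$ requires $\phi|_{\partial Z}$ to lie in the positive
spectral subspace of $\pm\D$.

Call $Z$ {\it tame} if $\ker\D=0$ and $s$ has a positive lower bound outside a
compact set. Then $D^+$ and $D^-$ with APS conditions are mutually adjoint Fredholm
operators on $L^2$, and their kernels consist of spinors that are smooth up to the
boundary \cite[Sections 7 and 8]{BB12}. Write $\ind(Z)$ for the complex index of
$D^+$. We use two standard properties.

\begin{itemize}
\item[(A)] {\it Additivity.} If a closed hypersurface cuts $Z$ into tame pieces
$Z_0$ and $Z_1$, then $\ind(Z)=\ind(Z_0)+\ind(Z_1)$. We need this when
$\partial Z=\emptyset$, where it is \cite[Theorem 8.17]{BB12}, and when $Z_0$ and
$Z_1$ are compact and collared, where it follows from the index formula of
\cite{APS75}.
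\item[(H)] {\it Homotopy invariance.} If $Z$ is compact, then $\ind(Z)$ is
constant along a smooth path of metrics for which $\ker\D=0$ throughout. Indeed,
the operator and the spectral projection then vary continuously.
\end{itemize}

By the Lichnerowicz formula and the conformal invariance of $\dim\ker\D$
\cite{Hi74}, on a closed spin $3$-manifold
\begin{equation}\label{eq:conf}
\ker\D=0\quad\text{for every metric conformal to a PSC metric.}
\end{equation}

\subsection{Seiberg--Witten invariants}

Let $(Y',\frakt')$ be a spin rational homology $3$-sphere with a PSC metric $h'$.
Its correction term is
\begin{equation}\label{eq:n}
n(Y',\frakt',h')=\ind(M')+\frac{\sigma(M')}8,
\end{equation}
where $M'$ is any compact spin $4$-manifold with collared metric and boundary
$(Y',\frakt',h')$. From Floer theory we take only the following two basic facts.

\begin{theo}\label{floer}\leavevmode
\begin{itemize}
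\item[(i)] {\rm(\cite[Section 3]{Ma16}, \cite{Sto20})} The class
$[\SWF(Y,\frakt)]\in\LE$ is invariant under spin rational homology cobordism.
\item[(ii)] {\rm(\cite[Section 10]{Ma03}, \cite[Section 5]{Ma14})} For
$(Y',\frakt',h')$ as above, $\SWF(Y',\frakt')$ is
$(S^0,0,n(Y',\frakt',h')/2)$.
\end{itemize}
\end{theo}

The definition of $\lambda_{SW}$ \cite{MRS11}, \cite[Section 2.1]{LRS18} is
\[
\lambda_{SW}(X,\fraks)=\#\mathcal M(X,g,\beta)
-\ind_{\mathbb C}(D^+_{M_\infty}+\beta)-\frac{\sigma(M)}8,
\]
where $\beta$ is a perturbation for which the blown-up Seiberg--Witten moduli
space $\mathcal M(X,g,\beta)$ of the closed manifold $X$ is regular. As $g$ has
PSC, the Weitzenb\"ock formula shows that $\mathcal M(X,g,0)$ is empty. So we may
take $\beta=0$, and
\begin{equation}\label{eq:lambda}
-\lambda_{SW}(X,\fraks)=\ind(M_\infty)+\frac{\sigma(M)}8 .
\end{equation}

\subsection{PSC metrics in dimensions three and four}

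\begin{theo}[Schoen--Yau {\cite[proof of Theorem 1]{SY79}}]\label{SY}
In a closed $4$-manifold $X$ with a PSC metric $g$, the group $H_3(X;\Z)$ is
generated by closed, connected, oriented, embedded minimal hypersurfaces $N$ for
which $g|_N$ is conformal to a PSC metric.
\end{theo}

\begin{theo}[Gromov--Lawson \cite{GL80}, Gajer \cite{Ga87}]\label{GLG}\leavevmode
\begin{itemize}
\item[(i)] A PSC metric on a closed manifold extends to a collared PSC metric on
the trace of any surgery of codimension at least $3$.
\item[(ii)] Two metrics on a closed manifold $N$ that are joined by a path of PSC
metrics are the boundary values of a collared PSC metric on $[0,1]\times N$.
\end{itemize}
\end{theo}

\begin{theo}\label{PM}
Let $N$ be a closed connected $3$-manifold that admits a PSC metric.
\begin{itemize}
\item[(i)] {\rm(Perelman \cite{Pe03}; see \cite[Section 1]{Mar12})} $N$ is
diffeomorphic to $Y'\,\#\,k(S^1\times S^2)$, where $k\ge0$ and $Y'$ is a connected
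sum of spherical space forms.
\item[(ii)] {\rm(Marques \cite[Main Theorem]{Mar12})} For any PSC metrics $h,h_1$
on $N$, there is a diffeomorphism $f$ of $N$ such that $h$ and $f^*h_1$ are joined
by a path of PSC metrics.
\end{itemize}
\end{theo}

Marques phrases (ii) as the path-connectedness of the space of PSC metrics modulo
diffeomorphisms. This is equivalent, since the path components of the space of PSC
metrics are open. We do not assume that $f$ preserves the orientation or a spin
structure.

\section{Construction of the cobordism}\label{sec:cob}

We first pass from $Y$ to a minimal hypersurface.

\begin{lem}\label{lem:V}
There is a decomposition $\wt X_+=V\cup_N E$ such that
\begin{itemize}
\item[(i)] $N$ is a closed connected minimal hypersurface, and $g|_N$ is conformal
to a PSC metric $h$;
\item[(ii)] $V$ is a compact connected cobordism from $Y$ to $N$ whose
intersection form is zero.
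\end{itemize}
\end{lem}

\begin{proof}
Take $N\subset X$ as in Theorem~\ref{SY} with $[N]\neq0$. Since $N$ is connected
and does not separate $X$, some loop meets it transversely in one point. Hence
$[N]$ is primitive in $H_3(X;\Z)\cong\Z$, that is, $[N]=\pm[Y]$. It follows that
$\wt X$ is also a chain of copies of $X$ cut along $N$. So $N$ lifts to $\wt X$,
and each lift separates the two ends. Choose a lift in the interior of $\wt X_+$
and call it $N$ again. It cuts $\wt X_+$ into a compact part $V$ containing $Y$
and a noncompact part $E$. As $\wt X_+$ and $N$ are connected, so is $V$. We
orient $N$ as a boundary component of $V$.

Since $H_1(Y)=H_2(Y)=0$, the Mayer--Vietoris sequence shows that $H_2(W)$ injects
into $H_2(X)=0$, and then that $H_2(\wt X)=\bigoplus_iH_2(W_i)=0$. The
intersection number of two $2$-cycles in $V$ can be computed in $\wt X$, so it is
zero.
\end{proof}

Give $N$ the spin structure induced from $V$. Next we remove its $S^1\times S^2$
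summands.

\begin{lem}\label{lem:U}
There is a spin cobordism $U$ from $N$ to a connected sum $Y'$ of spherical space
forms such that
\begin{itemize}
\item[(i)] $U$ is obtained from $[0,1]\times N$ by attaching $3$-handles;
\item[(ii)] $U$ has a collared PSC metric that restricts to $h$ on $N$.
\end{itemize}
\end{lem}

\begin{proof}
Write $N\cong Y'\,\#\,k(S^1\times S^2)$ by Theorem~\ref{PM}(i). Surgery on a
$0$-sphere in a $3$-manifold has codimension $3$. So Theorem~\ref{GLG}(i) gives a
PSC metric on $Y'$, and then a collared PSC metric on the trace $U$ of $k$ such
surgeries leading from $Y'$ to $N$. Read from $N$ to $Y'$, this trace consists of
$k$ handles of index $3$.

Let $h_1$ be the metric that $U$ induces on $N$. By Theorem~\ref{PM}(ii), we can
change the identification of $N$ with this end of $U$ so that $h_1$ is joined to
$h$ by a path of PSC metrics. Attaching the cylinder of Theorem~\ref{GLG}(ii)
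makes the boundary metric equal to $h$.

Only now do we orient $U$, so that $N$ is its incoming boundary, and we orient
$Y'$ as the outgoing boundary. With either orientation, $Y'$ is a connected sum of
spherical space forms. The spin structure of $N$ extends over $U$, because the
obstruction lies in $H^2(U,N;\Z/2)$, which vanishes by (i).
\end{proof}

Let $\frakt'$ and $h'$ be the spin structure and the PSC metric that $U$ induces
on $Y'$. Then $C=V\cup_NU$ is a connected spin cobordism from $(Y,\frakt)$ to
$(Y',\frakt')$.

\begin{prop}\label{prop:cob}
We have $b_2(C)=0$, and $(Y,\frakt)$ is spin rational homology cobordant to
$(Y',\frakt')$.
\end{prop}

\begin{proof}
As $C$ is obtained from $V$ by attaching $3$-handles, $H_2(V)\to H_2(C)$ is onto.
So the intersection form of $C$ is zero by Lemma~\ref{lem:V}(ii). It is also
nondegenerate, since $\partial C$ consists of rational homology spheres. Hence
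$b_2(C)=0$.

It remains to kill $b_1$ in the usual way. For a connected cobordism between two
rational homology spheres, duality gives $b_3=b_1+1$, so $\chi=b_2-2b_1$. If
$b_1>0$, do surgery on an interior circle that is nonzero in $H_1$, with the
framing for which the spin structure extends. This lowers $b_1$ by $1$ and raises
$\chi$ by $2$, so $b_2$ remains $0$. After $b_1(C)$ steps we have $b_1=b_2=0$, and
the result is a spin rational homology cobordism.
\end{proof}

\section{Dirac index on $M_\infty$}\label{sec:ind}

The following vanishing argument is well known; compare \cite{HMZ01}.

\begin{lem}\label{lem:van}
If $Z$ is tame, $H=0$, and $s\geq s_0$ on all of $Z$ for a constant $s_0>0$, then
$\ind(Z)=0$.
\end{lem}

\begin{proof}
Let $\phi\in L^2$ satisfy $D^\pm\phi=0$ and the APS condition. By completeness,
there are compactly supported smooth functions $\chi_j\colon Z\to[0,1]$, equal to
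$1$ near $\partial Z$, with $\chi_j\to1$ pointwise and $\sup|d\chi_j|\to0$. Apply
\eqref{eq:lich} to $\chi_j\phi$. The boundary integral is nonnegative, by the APS
condition and $H=0$. Therefore
\[
\frac{s_0}4\|\chi_j\phi\|_{L^2}^2\le\|D^\pm(\chi_j\phi)\|_{L^2}^2
\le\sup|d\chi_j|^2\,\|\phi\|_{L^2}^2\longrightarrow0,
\]
and $\phi=0$. So both the kernel and the cokernel of $D^+$ vanish.
\end{proof}

\begin{prop}\label{prop:ind}
We have $n(Y',\frakt',h')=-\lambda_{SW}(X,\fraks)$.
\end{prop}

\begin{proof}
Put $K=M\cup_YV$, a compact spin manifold with boundary $N$. We compare
\[
M_\infty=K\cup_NE\qquad\text{with}\qquad M'=K\cup_NU=M\cup_YC .
\]
Choose a collared metric $g_1$ on $K$ that restricts to $h$ on $N$. Together with
the metric of Lemma~\ref{lem:U}, it defines a collared metric on $M'$ with
boundary metric $h'$. Each metric $(1-t)g+tg_1$ on $K$, $0\le t\le1$, restricts on
$N$ to a metric conformal to $h$. So \eqref{eq:conf} and (H) give
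$\ind(K,g)=\ind(K,g_1)$.

Lemma~\ref{lem:van} applies to both $E$ and $U$. Their boundary Dirac operators
are invertible by \eqref{eq:conf}. The manifold $E$ has minimal boundary, and its
metric is complete with uniformly positive scalar curvature because it is lifted
from $X$. The manifold $U$ is compact with a collared PSC metric. Thus
$\ind(E)=\ind(U)=0$, and two applications of (A) give
\[
\ind(M_\infty)=\ind(K,g)=\ind(K,g_1)=\ind(M').
\]
Also $\sigma(M')=\sigma(M)+\sigma(C)=\sigma(M)$, since $b_2(C)=0$. The right-hand
sides of \eqref{eq:n} and \eqref{eq:lambda} therefore agree.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{cob} and~\ref{main}]
Propositions~\ref{prop:cob} and~\ref{prop:ind} are the two parts of
Theorem~\ref{cob}. Combining them with the two parts of Theorem~\ref{floer}, we
obtain
\begin{align*}
[\SWF(Y,\frakt)]=[\SWF(Y',\frakt')]
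&=\left[\left(S^0,0,\frac{n(Y',\frakt',h')}2\right)\right]\\
&=\left[\left(S^0,0,-\frac{\lambda_{SW}(X,\fraks)}2\right)\right].\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem:ricci}
Ricci flow enters only through Theorem~\ref{PM}, in Lemma~\ref{lem:U}. Marques's
theorem prescribes the metric on the incoming end of $U$, and so it serves only to
identify the dimension of the sphere. To see that $[\SWF(Y,\frakt)]$ is the class
of some sphere, it is enough to know that $N$ arises by surgeries on $0$-spheres
from a PSC rational homology sphere. That fact also has a proof by minimal
surfaces \cite[Theorem 2.1]{BLM22}.
\end{rem}

\end{document}
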